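\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Efimov's Inequality for Closed Hypersurfaces in the Four-Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\def\Om{\Omega}\def\dl{\delta}\def\Sg{\Sigma}\def\ka{\kappa}
\def\vep{\varepsilon}\def\Ric{{\rm Ric}}\def\pt{\partial}\def\cH{{\cal H}}

\section{Introduction}

We determine the sharp lower bound for the maximal Ricci curvature of a closed hypersurface immersed in the unit four-sphere.

Let $x:M^n\to S^{n+1}$ be a smooth immersion with principal curvatures $\ka_i$, and put $H=\sum\ka_i$. By the Gauss equation its Ricci eigenvalues are
$$\Ric_i=n-1+\ka_i(H-\ka_i).\leqno(1.1)$$
Efimov [E] proved that a complete surface in ${\bf R}^3$ has $\sup K\ge0$. Reilly and Yau asked for the analogue for the Ricci curvature of hypersurfaces, and Smyth and Xavier [SX] obtained it in ${\bf R}^4$. The spherical problem was taken up by Smyth [S]. Products of spheres show that the best one can expect there is
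$$\sup\Ric\ge n-2.\leqno(1.2)$$
Hasanis and Vlachos [HV] proved (1.2) for complete {\em minimal} hypersurfaces.

For closed surfaces (1.2) needs no assumption on $H$: if $K<0$, the principal directions split the tangent bundle, against the Gauss--Bonnet theorem. For $n=3$ topology alone cannot decide. The universal cover of an isoparametric hypersurface of Cartan [C] is $S^3$, and it can be immersed in $S^4$ with nonzero principal curvatures of both signs. Our main result gives (1.2) for $n=3$, with no assumption on $H$ and no embeddedness.

\medskip\noindent{\bf Theorem 1.1.} {\it Every closed hypersurface immersed in $S^4$ has a unit tangent vector $v$ with $\Ric(v,v)>1$. The same holds for every complete immersed hypersurface with bounded second fundamental form.}

\medskip
The constant is optimal, since $S^1(\vep)\times S^2(\sqrt{1-\vep^2})$ has $\max\Ric=1/(1-\vep^2)$.

We deduce Theorem 1.1 by applying the following statement to the polar hypersurface.

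\medskip\noindent{\bf Theorem 1.2.} {\it Let a closed simply connected hypersurface immersed in $S^4$ have principal curvatures $r_1\le r_2\le r_3$ with
$$r_1+r_2>0,\qquad r_1\ge-1/2.$$
Then $r_1\ge0$ at some point.}

\medskip
{\em Remark 1.1.} Some such hypotheses are needed. For $0<t<\pi/6$ the Cartan hypersurfaces have the curvatures $\cot t$, $\cot(t+\pi/3)$ and $-\cot(\pi/3-t)$, and the last one tends to $-1/\sqrt3$ as $t\to0$.

\medskip
The proof fills the hypersurface by an immersed four-manifold. If the filling comes back close to itself, a pursuit argument produces a point with $r_1\ge0$. If it does not, we study the sections of the polar hypersurface by hemispheres and contradict $H^1(M)=0$.

Several tools come from earlier work. Filling an immersed hypersurface by moving it inward is an idea of Gromov [G]. Two-convex hypersurfaces are treated by flows in [HS] for Euclidean space and in [BH] for embeddings in manifolds; we need immersions in $S^4$ and give a direct proof. Schur's bow lemma is used near the Veronese threshold by Petrunin [P]. The family of hemisphere sections is a Radon transform of sheaves in the sense of [KS], although we use only the Leray spectral sequence.

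Section 2 contains the reduction to Theorem 1.2 and two facts about distances. Section 3 constructs the filling, and Section 4 completes the proofs.

\section{Preliminary results}

All manifolds are connected, and cohomology has coefficients in ${\bf Z}_2$. Let $\nu:M^3\to S^4$ be an immersion with unit normal $x$. Its principal curvatures are defined by $dx(e_i)=r_i\,d\nu(e_i)$, with $r_1\le r_2\le r_3$. We call the side to which $x$ points the outer side, and we call $\nu$ {\em two-convex} if $r_1+r_2>0$. Put
$$\nu_s=\cos s\;\nu+\sin s\;x,\qquad x_s=-\sin s\;\nu+\cos s\;x.$$

\medskip\noindent{\bf Lemma 2.1.} {\it Let $x:M^3\to S^4$ be complete and simply connected, with $|\ka_i|\le\Lambda$ and $\Ric\le1$. Then $M$ is closed, and a suitable unit normal $\nu$ of $x$ is an immersion with normal $x$ and
$$-1/2\le r_1<0<r_1+r_2.\leqno(2.1)$$}

{\em Proof.} By (1.1), $\ka_i(H-\ka_i)\le-1$. Hence the $\ka_i$ are nonzero and not all of one sign. Choose $\nu$ so that the eigenvalues of $d\nu$ relative to $dx$ are $\ka_1\ge\ka_2>0>\ka_3$. The inequality for $i=2$ reads
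$$|\ka_3|\ge\ka_1+1/\ka_2\ge2.$$
Since $(r_1,r_2,r_3)=(1/\ka_3,1/\ka_1,1/\ka_2)$, we get (2.1). We also get $\ka_2\ge1/\Lambda$, so the metric induced by $\nu$ is complete. Its sectional curvature is at least
$$1+r_1r_3\ge1-\frac1{1+\ka_1\ka_2}\ge\frac1{1+\Lambda^2}.$$
By Myers' theorem $M$ is closed. \hfill$\square$

\medskip
From now on we fix
$$\tau=\arccos\frac9{20},\qquad c=\sin\tau,\qquad \ell=\pi c,\qquad R=\pi-2\tau.$$
Then $\cot\tau>1/2$ and $R<\pi/3<\tau$. Moreover $\sin R=0.9\,c$ and $0.8\,c>\sin(\pi/4)$.

In the next two lemmas $\Om$ is a compact four-manifold with a local isometry $F:\Om\to S^4$, and its boundary satisfies $-\cot\tau<r_1<0$ for the outer normal. We write $d$ for the intrinsic distance in $\Om$. We write $\dl$ for the distance in $S^4$, and abbreviate $\dl(Fa,Fb)$ to $\dl(a,b)$.

\medskip\noindent{\bf Lemma 2.2.} {\it If $d(a,b)\le2\ell$, then
$$\sin\frac{\dl(a,b)}2\ge c\,\sin\frac{d(a,b)}{2c}.$$
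In particular $d(a,b)=\ell$ implies $\dl(a,b)\ge2\tau$.}

\medskip
{\em Proof.} A shortest path in $\Om$ is of class $C^{1,1}$. Its acceleration vanishes in the interior and is an outer normal almost everywhere on the boundary [ABB]. Its geodesic curvature is therefore at most $\cot\tau$, and its image $\gamma:[0,L]\to{\bf R}^5$ has $|\gamma''|\le1/c$. Thus $\langle\gamma'(t),\gamma'(L/2)\rangle\ge\cos((t-L/2)/c)$. Integrating gives $|\gamma(L)-\gamma(0)|\ge2c\sin(L/2c)$. \hfill$\square$

\medskip\noindent{\bf Lemma 2.3.} {\it Let $b\in\Om$ and $s\le2\tau$. Every component of $\{z:\dl(b,z)<s\}$ contains a point with $\dl(b,z)<\pi/2$.}

\medskip
{\em Proof.} Let $z$ minimize $\dl(b,\cdot)$ on the component, and suppose the minimum $m$ is positive. Then $z\in\pt\Om$, and near $z$ the domain lies outside a tangent ball of radius $m$. Hence $0>r_1(z)\ge-\cot m$, so $m<\pi/2$. \hfill$\square$

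\section{Two-convex hypersurfaces}

\noindent{\bf Proposition 3.1.} {\it Let $\nu:M^3\to S^4$ be a closed two-convex immersion. There are a compact manifold $\Om$ with $\pt\Om=M$ and a local isometry $F:\Om\to S^4$ extending $\nu$, with outer normal $x$. If $M$ is simply connected, so is $\Om$.}

\medskip
{\em Proof.} The last assertion follows from the first. Indeed $\Om$ has positive Ricci curvature and mean convex boundary, so $\pi_1(\pt\Om)\to\pi_1(\Om)$ is onto [L].

Choose $t_0>0$ so that $(P,s)\mapsto\nu_{-s}(P)$ immerses $M\times(-2t_0,2t_0)$. A {\em collar of depth} $t\ge t_0$ is a four-manifold $N\supset M\times(-t_0,t_0)$ with a local isometry $F:N\to S^4$ extending this immersion, such that:
\begin{itemize}
\item $M$ separates $N$;
\item the signed distance $\sigma$ from $M$, positive on the inner side, is a proper map $N\to(-t_0,t)$.
\end{itemize}
Every inner normal has a focal point before $\pi/2$, so $\sigma<\pi/2$. Hence in a collar of depth $t>\pi/2$ the set $\{\sigma\ge0\}$ is the required $\Om$. It suffices to extend any collar of depth $t$ to one of depth $t+\vep$, with $\vep>0$ depending only on $\nu$. All constants below depend only on $\nu$.

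\medskip
{\em Step 1. Barriers.} Call a function with nonzero gradient {\em admissible} if its Hessian has negative trace on every 2-plane tangent to a level set. Put $\theta_i=\arctan r_i$ and fix $\eta>0$ with $\theta_1+\theta_2>2\eta$ on $M$.

Let $q\in N$ with $\sigma(q)\ge t_0/2$, and let $P$ be a nearest point of $M$. Then $\sigma(q)\le\pi/2-\theta_3(P)$. Take a piece of hypersurface tangent to $M$ at $P$, lying on the outer side, with the angles $\theta_i$ replaced by $\theta_i-\eta$. Let $g$ be the signed distance from this piece.

On a closed ball $B$ of fixed radius $\rho_0<t_0/10$ about $Fq$, the function $g$ is smooth with uniform bounds, and $g(Fq)=\sigma(q)$. At $Fq$ its Hessian on the level set has eigenvalues $-\tan(\theta_i-\eta+\sigma(q))$. So for small $\rho_0$ the traces in the definition of admissibility are at most $-\mu$ for a fixed $\mu>0$, and $g$ is close to a linear function on $B$. By lifting normal segments we obtain a lift $O_q\subset N$ of $\{g<t\}\cap B$. It contains $q$, and $\sigma\le g$ on it.

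These barriers also allow us to smooth the level sets of $\sigma$, as in [W]. For large $C$ the function $e^{-C\sigma}$ is supported from below by the functions $e^{-Cg}$, whose Hessians have uniformly positive trace on {\em all} 2-planes. This condition is convex, so it survives averaging over isometries close to the identity. Consequently, for each $t'\in(t_0/2,t)$ there is a closed domain $N'\subset N$ containing $\{\sigma\le t'\}$ in its interior, such that $N'\cap\{\sigma\ge0\}$ is compact and, near its inner boundary, $N'=\{g_1\le0\}$ with $g_1$ admissible.

\medskip
{\em Step 2. There is $\rho>0$ such that $F$ is injective on every intrinsic ball $B_N(q,\rho)$.}

This is clear if $\sigma(q)<t_0/2$. Otherwise take $g$ and $B$ as above. If the component of $F^{-1}(B)$ through $q$ has a point with $\sigma<t-3\rho_0$, it is a lift of $B$ and we are done. So assume that it has none; in particular it stays away from the outer end of $N$.

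Fix a small $\eta'>0$ such that $\tilde g=g+\eta'\dl(Fq,\cdot)^2$ is admissible and close to linear on $B$. Take $t'\in(\sigma(q),t)$ and $N'$ as in Step 1. After perturbing $N'$, we may assume that $F|_{\pt N'}$ is self-transverse and that $\tilde g$ is a Morse function on $\pt N'$. For $t'\le s\le s_0:=t'+\eta'\rho_0^2/4$ let $X_s$ be the component through $q$ of
$$N'\cap F^{-1}(B\cap\{\tilde g\le s\}).$$
We claim that $F$ is injective on $X_{s_0}$. This gives Step 2 with $\rho=\eta'\rho_0^2/8$, on letting $t'\to t$.

The set $X_{t'}$ lies in $O_q$. If the claim fails, by compactness there is a least $s_*>t'$ such that $F$ is not injective on $X_{s_*}$. Then $F$ is injective on $X^-=\bigcup_{s<s_*}X_s$. On the shell $\{\dl(Fq,\cdot)>\rho_0/2\}$ the inequality $\tilde g\le s_0$ forces $g\le t'$. So over this shell $\overline{X^-}$ lies in $O_q$.

At a point of $\pt N'$ where $\nabla\tilde g=-\lambda\nabla g_1$ with $\lambda>0$, the restriction of $\tilde g$ to $\pt N'$ has Hessian $\nabla^2(\tilde g+\lambda g_1)$. This form has at least two negative eigenvalues. Such points are the only ones where the topology of the sublevel sets can change. Hence near every point of $\overline{X^-}$ the set $N'\cap\{\tilde g<s_*\}$ is connected, and dense in $N'\cap\{\tilde g\le s_*\}$. It follows that
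$$X_{s_*}=\overline{X^-},\qquad X_{s_*}\cap\{\tilde g<s_*\}=X^-.$$

Now take distinct $z_1,z_2\in X_{s_*}$ with the same image $w$. Then $\tilde g(w)=s_*$, and $w$ is not in the shell. Near $z_i$ the domain $N'$ is either a full neighbourhood or is given by $g_i\le0$, with $g_i$ admissible. Since $F$ is injective on $X^-$, the point $w$ is a local minimum of $\tilde g$ under these constraints, of which there are at most two and which are transverse.

So there are $\lambda_i\ge0$ with $\nabla\tilde g+\sum\lambda_i\nabla g_i=0$. Moreover $\nabla^2(\tilde g+\sum\lambda_ig_i)$ is nonnegative on a 2-plane orthogonal to all these gradients. But its trace on that plane is negative. This proves the claim.

\medskip
{\em Step 3. Extension.} We show that for small $\vep$
$$d_N(q,q')<\rho/2,\quad\dl(Fq,Fq')<2\vep\quad\Longrightarrow\quad d_N(q,q')<\rho/8.\leqno(3.1)$$
This is clear unless $\sigma(q),\sigma(q')\ge t_0/2$; we may take $\rho<t_0/10$. Let $g,g'$ be the barriers of $q,q'$. At $Fq$ take a 2-plane orthogonal to $\nabla g$ and $\nabla g'$. Each of the two Hessians is at most $-\mu/2$ on a closed set filling at least half of the unit circle of this plane. So both are at most $-\mu/2$ on some unit vector $v$.

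For a suitable $C$, the point $w=\exp_{Fq}(C\sqrt\vep\,v)$ then satisfies $g(w)<t$ and $g'(w)<t$. Its lifts to $O_q$ and $O_{q'}$ are at distance $O(\sqrt\vep)$ from $q$ and $q'$ respectively. By Step 2 they coincide, which gives (3.1).

On the set of pairs $(q,y)\in N\times S^4$ with $\dl(Fq,y)<\vep$, identify $(q,y)$ with $(q',y)$ when $d_N(q,q')<\rho/2$. By (3.1) this is an equivalence relation. The quotient is a Hausdorff manifold with charts $y\mapsto[q,y]$, locally isometric to $S^4$. By Step 2 it contains $N$, through $q\mapsto[q,Fq]$. Every ball of radius $\vep$ about a point of $N$ lifts to it, so its part $\{-t_0<\sigma<t+\vep\}$ is a collar of depth $t+\vep$. \hfill$\square$

\section{Proofs}

By Lemma 2.1, applied to the universal cover, Theorem 1.1 follows from Theorem 1.2. Suppose that Theorem 1.2 fails, so that some closed simply connected $\nu$ satisfies (2.1). After a small generic perturbation we have
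$$-\cot\tau<r_1<0<r_1+r_2,$$
the immersions $\nu$ and $-\nu$ are transverse, and their common normal geodesics are nondegenerate and finite in number. Let $\Om$ be the simply connected filling given by Proposition 3.1.

\medskip\noindent{\bf Proposition 4.1.} {\it If $a,b\in\Om$ and $\dl(a,b)<2\tau$, then $d(a,b)<\ell$.}

\medskip
{\em Proof.} Define $\dl_1\in(\pi/2,2\tau)$ by $\sin(\dl_1/2)=0.8\,c$. Say that $z$ is {\em deep for} $b$ if $d(b,z)>\ell$ and $\dl(b,z)<\dl_1$. By Lemma 2.2 a deep point satisfies
$$d(b,z)\ge2c(\pi-\arcsin0.8)>2c\cdot2.21.\leqno(4.1)$$
The same lemma shows that $d(b,\cdot)-\ell$ does not vanish on $\{\dl(b,\cdot)<2\tau\}$. If the proposition fails, Lemma 2.3 therefore gives a point $b$ and a component $Y$ of $\{d(b,\cdot)>\ell\}$ containing a point deep for $b$.

The closed sets $\overline Y$ and $\Om\setminus Y$ are connected, and $\Om$ is simply connected. So their intersection $\pt Y$ is connected. On it $d(b,\cdot)=\ell$, so $F(\pt Y)$ lies in the closed ball of radius $R$ about $-Fb$. Any two points of $\pt Y$ thus have $\dl\le2R<2\tau$. By connectedness they have $d<\ell$, and then Lemma 2.2 gives
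$${\rm diam}_d\,\pt Y\le w:=2c\arcsin0.9<\ell.$$

Move $b$ along a shortest path $b_t$, $0\le t\le\ell$, to a point $b'\in\pt Y$. For $q\in\pt Y$ we have
$$d(b_t,q)\le\min(\ell+t,\ \ell-t+w)\le\ell+w/2<2c\cdot2.14.$$
By (4.1), no point of $\pt Y$ is deep for $b_t$. So the points of $Y$ that are deep for $b_t$ form a union of components of $\{\dl(b_t,\cdot)<\dl_1\}$. If there are any, Lemma 2.3 gives one with $\dl(b_t,z)<\pi/2$, and it stays deep for a further time $\dl_1-\pi/2$. Hence $Y$ contains a point deep for $b'$.

Let $Y'$ be the component of $\{d(b',\cdot)>\ell\}$ containing that point. Its distance from $\pt Y$ is at least $\ell-w$, and so $Y'\subset Y$. Repeating the construction, we get nonempty sets $Y\supset Y'\supset Y''\supset\dots$ whose distance from $b$ grows by at least $\ell-w$ at each step. This contradicts the compactness of $\Om$. \hfill$\square$

\medskip
Proposition 4.1 and Lemma 2.2 show that $F$ is injective. We regard $\Om$ as a domain in $S^4$ with boundary $\Sg=\nu(M)$ and interior $\Om^\circ$. Since $\Sg$ is a simply connected homology sphere, both of its sides are simply connected and acyclic.

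\medskip\noindent{\bf Lemma 4.1.} {\it

(a) For each $Q\in M$, the open ball of radius $\tau$ about $\nu_\tau(Q)$ misses $\Om$. Points at distance less than $\tau$ from $\Om$ have a unique nearest point in $\Om$.

(b) For $z\in\Om$ and $s\le2\tau$, the set $\Om\cap B(z,s)$ is connected.

(c) Suppose $\Om\cap-\Om\ne\emptyset$. Let $0<R'\le R$, and let $a,b\in\Om$ satisfy $\dl(a,b)>2R'$. Then $(a,b)$ can be joined to an antipodal pair through pairs of points of $\Om$ with $\dl>R'$.}

\medskip
{\em Proof.} (a) There are no outer focal points up to distance $\tau$. So if (a) fails, the nearest outer cut point of $\Sg$ is the centre of a ball $B(y,s)$, $s<\tau$, that misses $\Om$ and touches it at two opposite points $p,q$. Proposition 4.1 and Lemma 2.2 give
$$d(p,q)\le2c\arcsin(c^{-1}\sin s)<\pi\sin s.$$
But a shortest curve from $p$ to $q$ outside the ball runs along its boundary and has length $\pi\sin s$.

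(b) Suppose some component does not contain $z$, and let $\nu(Q)$ be its point nearest to $z$. Then $z=\nu_t(Q)$ with $0<t<2\tau$, contrary to (a).

(c) Let $\pm e\in\Om$. If $z\in\Om$ and $\dl(z,e)>R$, then by (b) we can move $z$ to $-e$ keeping $\dl(z,e)>R$. So it suffices to join $(a,b)$ to a pair formed by such a $z$ and $e$, or to the analogous pair for $-e$.

Take disjoint open balls about $a$ and $b$ of radius slightly larger than $R'$. Follow a path in $\Om$ from $e$ until it first enters one of them, and then go to its centre using (b). This joins $(a,b)$ to $(e,b)$ or to $(a,e)$. Do the same with $-e$.

If neither of the two resulting pairs is of the required kind, then one of $a,b$ is within $R$ of $e$ and the other is within $R$ of $-e$. In that case move them to $\pm e$ using (b). Their distance stays larger than $R$, because $3R<\pi$. \hfill$\square$

\medskip
We now turn to the polar hypersurface $x$. For $y\in S^4$ put
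$$h_y=\langle x,y\rangle,\qquad M_y=\{P\in M:h_y(P)\ge0\},\qquad N_y=\{h_y=0\}.$$
Neither $M_y$ nor its complement is empty. Otherwise $x(M)$ would lie in a closed hemisphere, and its second fundamental form would be semidefinite somewhere.

Zero is a regular value of $h_y$ unless $y\in\pm\Sg$. So the sets $M_y$ form a fibre bundle over the complement of $\Sg\cup-\Sg$. At $Q$ the function $h_{\pm\nu(Q)}$ has Hessian $\mp\,{\rm diag}(r_1,r_2,r_3)$. Consequently:
\begin{itemize}
\item when $y$ leaves $\Om^\circ$ through $\nu(Q)$, a 1-handle is attached to $M_y$ at $Q$, in the direction $e_1$;
\item when $y$ enters $-\Om$ through $-\nu(P)$, a 2-handle is attached to $M_y$ at $P$, along the plane of $e_2,e_3$.
\end{itemize}
Near $\Sg\cap-\Sg$ the two handles are attached independently, at different points of $M$. The number of components of $M_y$ is constant on $\Om^\circ$ and on its complement. We say that the 1-handle {\em joins components} if these two constants differ.

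\medskip\noindent{\bf Lemma 4.2.} {\it We have $\Om\cap-\Om\ne\emptyset$, and the 1-handle does not join components.}

\medskip
{\em Proof.} The space $E=\{(P,y):P\in M_y\}$ is a disc bundle over $M$. Let $\cH^j$ be the direct image sheaves for the projection $E\to S^4$; their stalks are $H^j(M_y)$. The sheaf $\cH^0$ contains a constant subsheaf whose quotient is either zero or the extension by zero of ${\bf Z}_2$ from $\Om^\circ$. Since $H^2(S^4)=H^2_c(\Om^\circ)=0$, we get $H^2(S^4;\cH^0)=0$. As $H^1(E)=0$, the Leray spectral sequence shows that
$$\cH^1\hbox{ has no nonzero global section.}\leqno(4.2)$$

The description of the handles gives $\chi(M_y)=k+1_{\Om^\circ}(y)+1_{-\Om}(y)$ for a constant $k$. Integrating with respect to the Euler characteristic, we find $0=\chi(E)=2k+2$. Thus
$$\chi(M_y)=-1+1_{\Om^\circ}(y)+1_{-\Om}(y).\leqno(4.3)$$

Suppose that $\Om\cap-\Om=\emptyset$. The region between the two domains is simply connected, and there $b_1(M_y)\ge2$ by (4.3). Every section of $\cH^1$ over this region extends over $\Om$. Those which vanish on the attaching circle of the 2-handle extend over $-\Om$ as well. This contradicts (4.2).

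Suppose that the 1-handle joins components. For $y\notin\pm\Sg$, Alexander duality in $M$ gives $b_2(M_y)=b_0(M_{-y})-1$. So the 2-handle increases $b_2$, and neither handle changes $H^1(M_y)$. Hence $\cH^1$ is a constant sheaf. For $y\notin\pm\Sg$ we have $b_0\ge1+1_{\Om}(y)$ and $b_2\ge1_{-\Om}(y)$, so by (4.3) its rank is at least 2. This again contradicts (4.2). \hfill$\square$

\medskip
The next lemma contradicts Lemma 4.2, and so completes the proofs of both theorems.

\medskip\noindent{\bf Lemma 4.3.} {\it If $\Om\cap-\Om\ne\emptyset$, then the 1-handle joins components.}

\medskip
{\em Proof.} For $y\notin\Om$ close to $\Sg$, let $u(y)\in H^1(M_y)$ be the class dual to the small disc which cuts across the 1-handle. Let $\beta(y)\subset N_y$ be the boundary of this disc.

On $M\times\Om$ consider
$$f(P,a)=\langle x(P),a\rangle,\qquad K_s=\{f\ge-\sin s\},\qquad |s|<\pi/2.$$
Note that
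$$M_y\times\{a\}\subset K_s\qquad\hbox{whenever }\dl(y,a)\le s.\leqno(4.4)$$

{\em Critical points.} For $s\ge0$ the topology of $K_s$ changes only at critical points $(P,\nu(Q))$ of $f|_{M\times\Sg}$ at which $f$ increases outward. At such a point
$$x(P)=x_s(Q),\qquad\nu(P)=\pm\nu_s(Q).$$
The dimension of the attached cell is the number of positive directions of the Hessian.

With the sign $+$, Lemma 4.1(a) forces $s=0$ and $P=Q$. This diagonal is a nondegenerate critical manifold with one positive normal direction, namely $e_1$. For small $\vep$ it gives a Thom class $\omega\in H^1(K_\vep,K_{-\vep})$. Under (4.4), $\omega$ restricts to $u(y)$ when $a=\nu(Q)$ and $y=\nu_s(Q)$ with $s>0$ small.

With the sign $-$, transversality gives $s>0$, and the critical point is nondegenerate. The Hessian in the variable $P$ is ${\rm diag}(r_i\cos s+r_i^2\sin s)$, which is positive on the plane of $e_2,e_3$. So the cell has dimension at least 2.

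\medskip
{\em Claim. The class $\omega$ extends to $H^1(K_s,K_{-\vep})$ for every $s<\pi/2$.}

\medskip
The lemma follows from the Claim. For $s$ close to $\pi/2$, the set $K_s$ is a deformation retract of the complement of $\{a=-x(P)\}$, which has codimension four in $M\times\Om$. Hence $H^1(K_s)=0$, and $\omega$ is the coboundary of a locally constant function on $K_{-\vep}$. Choose $Q$ with $\nu(Q)\notin-\Sg$. The class $\omega$ takes the value 1 on a short arc through $Q$ in the direction $e_1$ in $M\times\{\nu(Q)\}$. So the ends of this arc lie in different components of $\{h_{\nu(Q)}\ge\sin\vep\}$, which means that the 1-handle joins components.

To prove the Claim, suppose that $\omega$ has been extended to all $s<D$, and that a 2-cell is attached at $s=D$ at the point $(P,\nu(Q))$. Put $a=\nu(Q)$ and $b=\nu(P)$. The segment $\nu_s(Q)$, $0\le s\le D$, joins $a$ to $-b$ and is normal to $\Sg$ and $-\Sg$ at its ends. By Lemma 4.1(a) its interior misses $\Om\cup-\Om$.

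Let $y_0=\nu_{D-\eta}(Q)$ with $\eta$ small, so that $-y_0=\nu_\eta(P)$. The attaching circle of the cell is $\beta(-y_0)\times\{a\}$. Write $u(y,a)$ for the restriction of $\omega$ to $M_y\times\{a\}$, when $\dl(y,a)<D$. On the surface $N_{y_0}$ the circle $\beta(-y_0)$ is dual to $u(-y_0)=u(-y_0,b)$. So the obstruction to extending $\omega$ over the cell is
$$\alpha_0=\langle u(y_0,a)\cup u(-y_0,b),[N_{y_0}]\rangle\in{\bf Z}_2.$$
We show that $\alpha_0=0$ by deforming to a position where the product plainly vanishes.

\medskip
{\em Case 1: $D\ge\tau$.} Consider the triples $(y,a',b')$ with $a',b'\in\Om$, $\dl(y,a')<D$ and $\dl(-y,b')<D$. The classes $u(y,a')$ and $u(-y,b')$ are defined on neighbourhoods of $M_y$ and $M_{-y}$, which together cover $M$. The Mayer--Vietoris coboundary of their product is an element
$$\alpha(y,a',b')\in H^3(M)={\bf Z}_2.$$
It is a locally constant function of the triple, and $\alpha(y_0,a,b)=\alpha_0$.

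For given $a',b'$ the allowed points $y$ form a convex set. This set is nonempty exactly when $\dl(a',b')>R':=\pi-2D$. We have $R'\le R$, and $\dl(a,b)=\pi-D>2R'$ because $D>\pi/3$. By Lemma 4.1(c) we can therefore deform our triple to one of the form $(e,e,-e)$. By transversality we may take $\pm e\in\Om^\circ$. Then $u(e,e)=0$, since the Thom class is supported near the diagonal. Hence $\alpha_0=0$.

\medskip
{\em Case 2: $D<\tau$.} Let $d_\pm(y)=\dl(y,\pm\Om)$ and
$${\cal B}=\{y:\ 0<d_+(y)=d_-(y)<\tau\}.$$
This set is symmetric under $y\mapsto-y$. For $y\in{\cal B}$ the segment from $y$ to its nearest point in $\Om$ depends continuously on $y$, and its interior misses $\Om\cup-\Om$. Transport the class $u$ along this segment to get $u(y)\in H^1(M_y)$. The function
$$\alpha(y)=\langle u(y)\cup u(-y),[N_y]\rangle$$
is locally constant on $\cal B$.

The midpoint $y_1$ of the segment from $a$ to $-b$ lies in $\cal B$, by Lemma 4.1(a). Transport along this segment gives $\alpha(y_1)=\alpha_0$. On the other hand, $\alpha(y)=0$ when $d_\pm(y)$ is small. Indeed $u(y)$ and $u(-y)$ are then dual to two small discs near different points of $M$. So it remains to join $y_1$ to $\Om\cap-\Om$ inside ${\cal B}\cup(\Om\cap-\Om)$.

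We have $\dl(a,b)>\pi-\tau>2R$. By Lemma 4.1(c) there is a path of pairs $(a_t,b_t)$ from $(a,b)$ to an antipodal pair, with $\dl(a_t,-b_t)<2\tau$. The midpoints of $a_t$ and $-b_t$ form a path from $y_1$ to $\Om\cap-\Om$ on which $d_\pm<\tau$.

We retract this path onto $\{d_+=d_-\}$. If $d_+(y)<d_-(y)$, move $y$ towards its nearest point in $-\Om$ until $d_+=d_-$; proceed symmetrically if $d_-(y)<d_+(y)$. Along this motion the difference of the two distances is monotone. It cannot vanish on an interval, since $\Sg$ and $-\Sg$ would then be tangent at a common nearest point. The retraction is therefore continuous, and it preserves $d_\pm<\tau$. This gives the required path, and $\alpha_0=0$.

The Claim is proved, and with it Theorems 1.1 and 1.2. \hfill$\square$

\medskip
{\em Remark 4.1.} The bound on the second fundamental form was used only in Lemma 2.1, to make the polar hypersurface closed. We do not know whether (1.2) holds for complete noncompact hypersurfaces of $S^4$ with unbounded curvature. The constant $1/2$ in Theorem 1.2 is the one needed for Theorem 1.1, and it is not optimal.

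\bigskip
\centerline{REFERENCES}
\medskip

\noindent[ABB] S. Alexander, I. Berg, R. Bishop, {\it The Riemannian obstacle problem}, Illinois J. Math. 31 (1987), 167--184.

\medskip\noindent[BH] S. Brendle, G. Huisken, {\it A fully nonlinear flow for two-convex hypersurfaces in Riemannian manifolds}, Invent. Math. 210 (2017), 559--613.

\medskip\noindent[C] \'E. Cartan, {\it Sur des familles remarquables d'hypersurfaces isoparam\'etriques dans les espaces sph\'eriques}, Math. Z. 45 (1939), 335--367.

\medskip\noindent[E] N. V. Efimov, {\it Generation of singularities on surfaces of negative curvature}, Mat. Sb. 64 (1964), 286--320.

\medskip\noindent[G] M. Gromov, {\it Sign and geometric meaning of curvature}, Rend. Sem. Mat. Fis. Milano 61 (1991), 9--123.

\medskip\noindent[HS] G. Huisken, C. Sinestrari, {\it Mean curvature flow with surgeries of two-convex hypersurfaces}, Invent. Math. 175 (2009), 137--221.

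\medskip\noindent[HV] T. Hasanis, T. Vlachos, {\it Ricci curvature and minimal submanifolds}, Pacific J. Math. 197 (2001), 13--24.

\medskip\noindent[KS] M. Kashiwara, P. Schapira, {\it Sheaves on Manifolds}, Springer, 1990.

\medskip\noindent[L] H. B. Lawson, {\it The unknottedness of minimal embeddings}, Invent. Math. 11 (1970), 183--187.

\medskip\noindent[P] A. Petrunin, {\it Veronese minimizes normal curvatures}, arXiv preprint, 2024.

\medskip\noindent[S] B. Smyth, {\it Efimov's inequality and other inequalities in a sphere}, in Geometry and Topology of Submanifolds IV, World Scientific, 1992.

\medskip\noindent[SX] B. Smyth, F. Xavier, {\it Efimov's theorem in dimension greater than two}, Invent. Math. 90 (1987), 443--450.

\medskip\noindent[W] H. Wu, {\it Manifolds of partially positive curvature}, Indiana Univ. Math. J. 36 (1987), 525--548.

\end{document}
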